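\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, hyperref}
\usepackage[margin=1.25in,centering,letterpaper]{geometry}

\title[$\mathfrak{sl}(N)$ homology detects infinitely many knots]{$\mathfrak{sl}(N)$ homology detects infinitely many knots\\ for every $N\geq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\slf}{\mathfrak{sl}}
\newcommand{\Hr}{\overline{H}}
\newcommand{\KHI}{\mathit{KHI}}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}

\begin{document}

\begin{abstract}
We show that for each $N\geq 3$, Khovanov--Rozansky $\slf(N)$ homology detects every one of the pretzel knots $P(-3,3,2n+1)$. Only the bigraded group is needed, and it may be reduced or unreduced, over $\Z$ or over a field of characteristic zero.
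\end{abstract}

\maketitle

For each $N\geq 2$, Khovanov and Rozansky \cite{kr} categorified the $\slf(N)$ polynomial of a link $L\subset S^3$ by a bigraded group $H_N(L)$, which has a reduced version $\Hr_N(L)$. The cases $N=2$ and $N=3$ are Khovanov homology \cite{khovanov} and Khovanov's $\slf(3)$ homology \cite{khovanov-sl3}. The knots which Khovanov homology is known to detect are those with at most five crossings \cite{km-unknot,bs-trefoils,bdlls,bhs,bs-nonfibered}. For larger $N$, Wedrich \cite{wedrich} proved that $\Hr_N$ detects the unknot, and Wang \cite{wang} used its module structure to detect split links when $N$ is the characteristic of the coefficient field. As far as we know, it has been open for every $N$ whether $\slf(N)$ homology detects infinitely many knots.

The closest result is due to Baldwin and Sivek \cite{bs-nonfibered} (see also \cite{bs-instanton}), and concerns the pretzel knots
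\[ K_n = P(-3,3,2n+1), \qquad n\in\Z, \]
which include $6_1$ and $9_{46}$. They proved that $K_n$ is determined by its reduced Khovanov homology together with the degree of its Alexander polynomial, and deduced that it is detected by triply graded HOMFLY homology, whose Euler characteristic specializes to the Alexander polynomial. For fixed $N$ there is no such specialization. In this note we show that when $N\geq 3$ none is needed.

\begin{theorem} \label{thm:main}
Fix $N\geq 3$ and $n\in\Z$, and take coefficients in $\Z$ or in a field of characteristic zero. If a link $L\subset S^3$ admits a bigraded isomorphism $H_N(L)\cong H_N(K_n)$ or $\Hr_N(L)\cong \Hr_N(K_n)$, then $L=K_n$.
\end{theorem}

Baldwin and Sivek expect the same to hold for $N=2$. Our proof does not cover that case.

We follow the strategy by which Baldwin, Sivek, and Xie \cite{bsx} showed that Khovanov homology detects the Hopf links. They recover a module structure from the bigrading and use it to bound the rank of instanton knot homology. This leaves an Euler characteristic with very few terms, whose exponents they find by differentiating twice at a known double root, and these exponents give the genus. In our setting the module structure is that of equivariant $\slf(N)$ homology, and an argument with discriminants converts it into a bound of $9$ on the rank of Floer homology. The double roots are supplied by the HOMFLY polynomial, and lie at the $N$th roots of unity. They determine the Alexander polynomial up to one integer parameter. We then use the knot Floer complex to show that this parameter vanishes, at which point the results of \cite{bs-nonfibered} apply.

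By the universal coefficient theorem it is enough to work over $\C$, which we do throughout. For a knot we write $h$ for the homological grading and $j$ for half of the quantum grading, with signs as in Khovanov homology: the differential raises $h$ by $1$, and the basepoint operator $x$ lowers $j$ by $1$. We shift $j$ so that the unknot has $H_N=\C[x]/(x^N)$ and $\Hr_N=\C$, each generated in bigrading $(h,j)=(0,0)$. Then
\[ \sum_{h,j} (-1)^h t^j \dim \Hr_N^{h,j}(K) = P_K(t^N,t), \]
where $P_K(\lambda,t)\in\Z[\lambda^{\pm1},t^{\pm1}]$ is the HOMFLY polynomial, defined by
\[ \lambda^{-1/2}P_{L_+}-\lambda^{1/2}P_{L_-}=(t^{1/2}-t^{-1/2})P_{L_0} \]
and equal to $1$ for the unknot. The Alexander and Jones polynomials are $\Delta_K(t)=P_K(1,t)$ and $J_K(t)=P_K(t^2,t)$. Writing $f_k=t^k+t^{-k}$, we have
\[ P_{K_n} = 1+\lambda^n(1+\lambda)(\lambda+\lambda^{-1}-f_1), \]
and for all $N\geq 2$,
\begin{equation} \label{eq:pretzel}
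\Hr_N(K_n) \cong \C_{(0,0)} \oplus \bigoplus_{i=n}^{n+1} \Big( \C_{(2i-2,Ni-N)} \oplus \C_{(2i-1,Ni-1)} \oplus \C_{(2i+1,Ni+1)} \oplus \C_{(2i+2,Ni+N)} \Big).
\end{equation}
For $K_0=6_1$ this is Rasmussen's computation for two-bridge knots \cite{rasmussen-differentials}. The other $K_n$ are obtained by adding full twists to a band joining the two components of the unlink $P(-3,3)$, and each twist fixes the first summand and shifts the rest by $(2,N)$; see \cite{wang}, and also \cite{lobb} and \cite{bs-nonfibered}. (The opposite sign convention for the twists replaces $K_n$ with its mirror $K_{-n-1}$, which does not affect Theorem~\ref{thm:main}.)

Our first task is to compare $\slf(N)$ homology with Khovanov homology. Let
\[ S=\C[a_0,\dots,a_{N-2}], \qquad p(x)=x^N+a_{N-2}x^{N-2}+\dots+a_1x+a_0. \]
Equivariant $\slf(N)$ homology \cite{krasner,wu-colored} assigns to a diagram of a knot $K$ a bounded complex $(C_S,d)$ of finitely generated, free, graded $S$-modules, on which a basepoint defines an action of $S[x]/(p)$. Specializing the $a_i$ to complex numbers gives a complex of vector spaces. Its homology $H_p(K)$ was computed by Gornik \cite{gornik} for $p=x^N-1$, and in general by Rose and Wedrich.

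\begin{theorem}[{\cite{rose-wedrich}}] \label{thm:rw}
If the distinct roots of $p\in\C[x]$ have multiplicities $N_1,\dots,N_r$, then for any knot $K$ there is an isomorphism
\[ H_p(K)\cong H_{N_1}(K)\oplus\dots\oplus H_{N_r}(K) \]
preserving the homological grading. Here $H_1(K)$ is a copy of $\C$ in degree $h=0$.
\end{theorem}

Let $C_N(K)$ be obtained from $C_S$ by setting $a_i=0$ for all $i\geq 1$. This is a complex of finitely generated graded modules over $\C[a_0,x]/(x^N+a_0)=\C[x]$, and these are free because they are free over $\C[x^N]$. Its reductions modulo $x^N$ and modulo $x$ compute $H_N(K)$ and $\Hr_N(K)$. Since $\C[x]$ is a graded principal ideal domain, $C_N(K)$ is homotopy equivalent to a direct sum of copies of $\C[x]$ and of two-term complexes
\[ \C[x]\,u \to \C[x]\,v, \qquad du=x^kv, \qquad k\geq 1; \]
compare \cite{wu-lee-gornik,lewark-lobb}. Theorem~\ref{thm:rw} for $p=x^N-1$ shows that there is just one copy of $\C[x]$, and that it has $h=0$.

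We call the two-term summands \emph{pieces}. If $u$ and $v$ have bigradings $(h,j)$ and $(h+1,j+k)$, then we say that the piece has \emph{level} $h$ and \emph{order} $k$. It contributes the classes of $u$ and $v$ to $\Hr_N(K)$. It contributes $\min(k,N)$ dimensions to $H_N(K)$ in each of the degrees $h$ and $h+1$, including the nonzero classes of $x^{N-1}u$ and $v$. We define
\[ \ell_N^h(K) = \sum_{\substack{\text{pieces of } C_N(K)\\ \text{of level } h}} k, \qquad\qquad e^h(K) = \sum_{\substack{\text{pieces of } C_2(K)\\ \text{of level } h}} \min(k,2). \]

\begin{proposition} \label{prop:discriminant}
For every knot $K$, every $N\geq 2$, and every $h$, we have
\[ (N-1)\,e^h(K)\leq \ell_N^h(K). \]
\end{proposition}

\begin{proof}
Let $r_h(p)$ be the rank of $d^h\colon C_S^h\to C_S^{h+1}$ after specializing to a polynomial $p\in\C[x]$. The equations
\[ \dim H_p^h(K) = \rank_S C_S^h - r_{h-1}(p)-r_h(p) \]
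determine these ranks inductively from $H_p(K)$. If $p$ has distinct roots, then Theorem~\ref{thm:rw} says that $H_p(K)$ is $\C^N$ in degree zero, so $r_h(p)$ takes a value $\rho_h$ independent of $p$. If $p$ has one double root and $N-2$ simple roots, then $H_p(K)\cong H_2(K)\oplus\C^{N-2}$. In degree $h$ this is larger than before by $e^{h-1}+e^h$, where $e^h=e^h(K)$, and so $r_h(p)=\rho_h-e^h$.

Let $D\in S$ be the discriminant of $p$. It is irreducible, because the symmetric group permutes the differences of the roots transitively and a symmetric polynomial divisible by one of them is divisible by its square. The polynomials with one double root and $N-2$ simple roots are dense in the hypersurface $D=0$. Therefore $d^h$ has rank $\rho_h$ over the fraction field of the discrete valuation ring $S_{(D)}$, and rank $\rho_h-e^h$ over its residue field. The Smith normal form of $d^h$ over $S_{(D)}$ thus has $\rho_h$ nonzero entries, of which $e^h$ are multiples of $D$. It follows that every $\rho_h\times\rho_h$ minor of $d^h$ is divisible by $D^{e^h}$ in $S_{(D)}$, and hence in $S$.

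Now set $a_i=0$ for $i\geq1$, so that $D$ becomes $\pm N^Na_0^{N-1}$. The resulting matrix over $\C[a_0]$ is the differential of $C_N(K)$, and it still has rank $\rho_h$, since $x^N+a_0$ has distinct roots for $a_0\neq 0$. The greatest common divisor of its $\rho_h\times\rho_h$ minors is then a nonzero multiple of $a_0^{(N-1)e^h}$. The degree of this greatest common divisor is the complex dimension of the torsion submodule of $\operatorname{coker}(d^h)$, which is $\ell_N^h(K)$.
\end{proof}

For the links we care about, the right side of this inequality can be bounded using the bigrading alone.

\begin{proposition} \label{prop:pieces}
Let $L$ satisfy either hypothesis of Theorem~\ref{thm:main}, and let
\[ I=\{2n-2,\ 2n,\ 2n+1,\ 2n+3\}. \]
Then $L$ is a knot $K$. Every piece of $C_2(K)$ has order $1$ and level in $I$, and no two pieces have the same level. In particular $\dim\Hr_2(K)\leq 9$.
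\end{proposition}

\begin{proof}
If $L$ has $r$ components, then the ungraded Euler characteristics of $H_N(L)$ and $\Hr_N(L)$ are $\pm N^r$ and $\pm N^{r-1}$, so $r=1$. By Proposition~\ref{prop:discriminant}, it now suffices to prove that
\begin{equation} \label{eq:ell}
\ell_N^h(K)\leq N-1 \ \text{ for } h\in I, \qquad \ell_N^h(K)=0 \ \text{ for } h\notin I.
\end{equation}
In \eqref{eq:pretzel}, every generator with $h=2i$ has $j=Ni$, and every generator with $h=2i+1$ has $j=Ni+1$ or $j=Ni+N-1$. Consequently
\begin{equation} \label{eq:narrow}
\Hr_N^{h,j_1}(K_n)\neq 0 \ \text{ and } \ \Hr_N^{h+1,j_2}(K_n)\neq 0 \quad\Longrightarrow\quad j_2-j_1\leq N-1.
\end{equation}

Suppose first that $\Hr_N(K)\cong\Hr_N(K_n)$. By \eqref{eq:pretzel} we have
\[ \sum_h T^h\dim \Hr_N^{h,*}(K) = 1+(1+T)\sum_{h\in I}T^h, \]
so $C_N(K)$ has one piece of each level in $I$ and no others. Their orders are at most $N-1$ by \eqref{eq:narrow}. This proves \eqref{eq:ell} in the reduced case, and in particular for $K_n$ itself.

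Suppose instead that $H_N(K)\cong H_N(K_n)$, and take a piece $du=x^kv$ of $C_N(K)$ with $u$ in bigrading $(h,j)$. The classes of $x^{N-1}u$ and $v$ show that $H_N(K_n)$ is nonzero in bigradings $(h,j-N+1)$ and $(h+1,j+k)$. But $H_N(K_n)$ is the homology of a complex with underlying bigraded space $\Hr_N(K_n)\otimes\C[x]/(x^N)$. Hence $\Hr_N(K_n)$ is nonzero in some bigradings $(h,j_1)$ and $(h+1,j_2)$ with $j_1\leq j$ and $j_2\geq j+k$, and \eqref{eq:narrow} again gives $k\leq N-1$. The formula
\[ \sum_h T^h\dim H_N^{h,*} = N+(1+T)\sum_h \ell_N^h\,T^h \]
therefore holds for both $K$ and $K_n$. Thus $\ell_N^h(K)=\ell_N^h(K_n)$ for all $h$, and \eqref{eq:ell} follows.
\end{proof}

We turn next to the Alexander polynomial. The HOMFLY polynomial of any knot satisfies $P_K(\lambda,t)=P_K(\lambda,t^{-1})$ and $P_K(t,t)=1$. If $K$ has the same $\slf(N)$ polynomial as $K_n$, then $P_K-P_{K_n}$ accordingly vanishes at $\lambda=t^{\pm1}$ and at $\lambda=t^{\pm N}$, and so
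\[ P_K-P_{K_n} = (\lambda+\lambda^{-1}-f_1)(\lambda+\lambda^{-1}-f_N)\,G(\lambda,t) \]
for some Laurent polynomial $G$. Setting $\lambda=1$ and $\lambda=t^2$ gives
\begin{align}
\Delta_K(t)-(5-2f_1) &= (2-f_1)(2-f_N)\,G(1,t), \label{eq:alexander} \\
J_K(t)-J_{K_n}(t) &= (f_2-f_1)(f_2-f_N)\,G(t^2,t). \label{eq:jones}
\end{align}
Both right sides are multiples of $(t-1)^4$, and the first is also a multiple of $(t^N-1)^2$.

We will combine this with the following facts about the instanton knot homology $\KHI(K)=\bigoplus_i\KHI(K,i)$ of a knot of genus $g$. Its dimension is at most $\dim\Hr_2(K)$ \cite{km-unknot}, and its graded Euler characteristic is $\pm\Delta_K(t)$ \cite{km-alexander,lim}. Its top nonzero summand is $\KHI(K,g)$, and if this is $1$-dimensional then $K$ is fibered \cite{km-excision,km-alexander}. Finally, if $K$ is fibered and $g>0$, then $\KHI(K,g-1)\neq 0$ \cite{bs-trefoils}.

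\begin{proposition} \label{prop:alexander}
Let $K$ satisfy either hypothesis of Theorem~\ref{thm:main}. Then $\dim\Hr_2(K)=9$, and
\[ \Delta_K(t)=1+f_m(2-f_1) \]
for some multiple $m\geq 0$ of $N$.
\end{proposition}

\begin{proof}
Since $N\geq 3$, the residues $0,1,-1$ are distinct modulo $N$. Reducing \eqref{eq:alexander} modulo $t^N-1$ shows that the coefficients of $\Delta_K$ with exponents in these three classes sum to $5,-2,-2$ respectively. Writing $\|\Delta_K\|$ for the sum of the absolute values of all the coefficients, we obtain
\[ 9\leq \|\Delta_K\|\leq \dim\KHI(K)\leq \dim\Hr_2(K)\leq 9 \]
from Proposition~\ref{prop:pieces}. Equality holds throughout. In particular, $\dim\KHI(K,i)$ is the absolute value of the coefficient of $t^i$, the nonzero coefficients within each of the three classes have a common sign, and no other class occurs. Since $\Delta_K$ is symmetric, we can write
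\[ \Delta_K(t) = 1+f_{Nb_1}+f_{Nb_2}-f_{Nc_1+1}-f_{Nc_2+1} \]
for some integers $b_1\geq b_2\geq 0$ and $c_1\geq c_2$.

Let $\theta=t\frac{d}{dt}$ and $\zeta=\exp(2\pi\sqrt{-1}/N)$, so that $(\theta f_k)(\zeta)=k(\zeta^k-\zeta^{-k})$. The right side of \eqref{eq:alexander} vanishes to at least second order at $\zeta$, and so applying $\theta$ there yields
\[ N(c_1+c_2)(\zeta-\zeta^{-1})=0. \]
As $\zeta\neq\pm1$, we have $(c_1,c_2)=(c,-c)$ for some $c\geq0$. Similarly $(\theta^2f_k)(1)=2k^2$, and applying $\theta^2$ to \eqref{eq:alexander} at $t=1$ yields
\[ N^2(b_1^2+b_2^2)-(Nc+1)^2-(Nc-1)^2+2=0, \]
or equivalently $b_1^2+b_2^2=2c^2$.

Either $b_1=b_2=c$ or $b_1>c>b_2$. In the second case the top summand of $\KHI(K)$ is $1$-dimensional and lies in grading $Nb_1$, so $K$ is fibered of genus $g=Nb_1>0$. The next nonzero summand lies in grading $Nc+1\leq g-N+1\leq g-2$, which contradicts $\KHI(K,g-1)\neq0$. So $b_1=b_2=c$, and with $m=Nc$ we get $\Delta_K=1+2f_m-f_{m+1}-f_{m-1}=1+f_m(2-f_1)$.
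\end{proof}

To show that $m=0$ we will need the Jones polynomial of $K$, but Proposition~\ref{prop:pieces} does not locate the pieces of $C_2(K)$ in the quantum grading. We will recover this information from knot Floer homology $\HFK(K)$ \cite{os-knot,rasmussen-thesis}, by examining a small complex in the spirit of \cite{bdlls}.

Write $A$ and $M$ for the Alexander and Maslov gradings on $\HFK(K)$, whose graded Euler characteristic is $\Delta_K(t)$, and let $\delta=A-M$. The full knot Floer complex has a model $\HFK(K)\otimes\C[U,V]$ whose differential $\partial$ vanishes modulo $(U,V)$. If $U^iV^kw$ appears in $\partial v$, with $v$ and $w$ homogeneous, then $M(v)$ and $M(w)$ have opposite parities and
\begin{equation} \label{eq:gradings}
A(v)-A(w)=k-i, \qquad \delta(v)-\delta(w)=i+k-1.
\end{equation}
Up to isomorphism, this model is unchanged by exchanging $U$ with $V$ and negating $A$ while preserving $\delta$. Mirroring $K$ replaces it with its dual, and negates both $A$ and $\delta$.

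If $\dim\HFK(K)=9$, then by this symmetry the $\delta$-gradings of a homogeneous basis can be listed as
\[ d_0,\ d_1,d_1,\ d_2,d_2,\ d_3,d_3,\ d_4,d_4. \]
Here $d_0$ is the only value which occurs an odd number of times, so $d_1,\dots,d_4$ are well defined up to order.

\begin{proposition} \label{prop:floer}
Let $K$ be a knot with $\dim\HFK(K)=9$ and $\Delta_K(t)=1+f_m(2-f_1)$, where $m\geq3$. If $d_1+d_2=d_3+d_4$ for some ordering, then $d_1=d_2=d_3=d_4$.
\end{proposition}

\begin{proof}
Expand $\partial=\partial_0+U\partial_1+U^2\partial_2+\cdots$, where the $\partial_i$ are $\C[V]$-linear endomorphisms of $\HFK(K)\otimes\C[V]$. Then $\partial_0^2=0$ and $\partial_0\partial_1=-\partial_1\partial_0$. The homology of $\partial_0$ has rank one over $\C[V]$, since setting $V=1$ computes $\widehat{\mathit{HF}}(S^3)$. We may therefore choose a homogeneous basis in which eight of the nine elements are paired off by relations $\partial_0v=V^kw$ with $k\geq1$, and the ninth is a cycle. We call such a pair an \emph{arrow} $v\to w$, with \emph{source} $v$ and \emph{length} $k$. We will use the following observation twice.
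\begin{itemize}
\item[$(\ast)$] Suppose that $u$ and $v$ are the only basis elements in gradings $(A,\delta)=(i,c)$ and $(i+1,c)$ respectively, and that there is an arrow from grading $(-i,c)$ to grading $(-i-1,c)$. If $v$ is the source of an arrow of length $k$, then $u$ is the source of an arrow of length at most $k$.
\end{itemize}
Indeed, the symmetry exchanging $U$ and $V$ shows that $\partial_1u$ is a nonzero multiple of $v$ modulo $V$. Then $\partial_1\partial_0u=-\partial_0\partial_1u$ is not divisible by $V^{k+1}$, so neither is $\partial_0u$.

Since $\|\Delta_K\|=9$, we can name the basis elements $\alpha^\pm,\beta_1^\pm,\beta_2^\pm,\gamma^\pm,z$, where
\[ A(\alpha^\pm)=\pm(m+1), \quad A(\beta_i^\pm)=\pm m, \quad A(\gamma^\pm)=\pm(m-1), \quad A(z)=0, \]
and where $\delta$ does not depend on the superscript. The numbers $d_1,\dots,d_4$ are then $\delta(\alpha)$, $\delta(\beta_1)$, $\delta(\beta_2)$, $\delta(\gamma)$ in some order. The elements with odd Maslov grading are $\alpha^\pm$ and $\gamma^\pm$, so each of these is paired with $z$ or with some $\beta_i^\pm$. If $v$ is one of the odd elements and $v'$ is its partner, then \eqref{eq:gradings} gives the following values of $\delta(v')-\delta(v)$:
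\[
\begin{array}{c|ccc}
 & v'=\beta_i^+ & v'=z & v'=\beta_i^- \\ \hline
v=\alpha^+ & 0 & -m & -2m \\
v=\alpha^- & 2m & m & 0 \\
v=\gamma^+ & 0 & 2-m & 2-2m \\
v=\gamma^- & 2m-2 & m-2 & 0
\end{array}
\]
The zero entries correspond to the arrows of length $1$.

Assume that $d_1,\dots,d_4$ are not all equal. The relation $d_1+d_2=d_3+d_4$ then implies that no three of them are equal. It also implies that if three of them are congruent modulo some integer, then so is the fourth. We rule out three cases, in which we are free to exchange $\beta_1$ with $\beta_2$, and to exchange the superscripts by mirroring $K$.

\smallskip\noindent\textbf{Case 1:} \emph{one of $\alpha^\pm$ lies on an arrow of length $1$.}
We may take this arrow to be $\beta_1^-\to\alpha^-$. Then $\delta(\beta_1)=\delta(\alpha)$, so $\delta(\beta_2)$ and $\delta(\gamma)$ both differ from this value. The element $\alpha^+$ is a source, as it has the largest Alexander grading. By $(\ast)$, there is an arrow out of $\beta_1^+$ which is no longer than the one out of $\alpha^+$. It cannot end at $\alpha^-$, which already has a partner, or at $\gamma^+$, since $\delta(\gamma)\neq\delta(\beta_1)$. Hence it ends at $\gamma^-$, and has length $2m-1>m+1$. The arrow out of $\alpha^+$ must then end at $\beta_2^-$, and we have
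\[ \delta(\beta_1)=\delta(\alpha), \qquad \delta(\beta_2)=\delta(\alpha)-2m, \qquad \delta(\gamma)=\delta(\alpha)-2m+2. \]
Exactly three of the four values are congruent modulo $2m$, which is impossible.

\smallskip\noindent\textbf{Case 2:} \emph{both of $\alpha^\pm$ lie on arrows of length $2m+1$.}
Now $\delta(\beta_1)$ and $\delta(\beta_2)$ are $\delta(\alpha)-2m$ and $\delta(\alpha)+2m$ in some order, and $d_1+d_2=d_3+d_4$ forces $\delta(\gamma)-\delta(\alpha)\in\{0,\pm4m\}$. Thus $|\delta(\gamma)-\delta(\beta_i)|\geq 2m$ for $i=1,2$. But at least one of $\gamma^\pm$ is paired with some $\beta_i^\pm$, and for this $i$ the table gives $|\delta(\gamma)-\delta(\beta_i)|\leq 2m-2$.

\smallskip\noindent\textbf{Case 3:} \emph{one of $\alpha^\pm$ is paired with $z$, and the other lies on an arrow of length $2m+1$.}
We may take these arrows to be $\alpha^+\to z$ and $\beta_1^+\to\alpha^-$, so that $\delta(\beta_1)=\delta(\alpha)+2m$. The partners of $\gamma^\pm$ are two of $\beta_1^-,\beta_2^+,\beta_2^-$. If $\beta_1^-$ were one of them, then $\delta(\beta_1)$, $\delta(\beta_2)$, and $\delta(\gamma)$ would be congruent modulo $2m-2$, while $\delta(\alpha)$ would not be, because $2m-2$ does not divide $2m$. So the partners are $\beta_2^+$ and $\beta_2^-$. The last two rows of the table show that $\delta(\beta_2)-\delta(\gamma)$ is both nonpositive and nonnegative. Hence $\delta(\beta_2)=\delta(\gamma)\neq\delta(\beta_1)$, and the arrows are $\beta_2^+\to\gamma^+$ and $\gamma^-\to\beta_2^-$. Now $(\ast)$, with $u=\gamma^+$ and $v=\beta_2^+$, says that $\gamma^+$ is a source. This contradicts the existence of the arrow $\beta_2^+\to\gamma^+$.
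\end{proof}

The last ingredient is the classification of Baldwin and Sivek, in the following form.

\begin{theorem}[{\cite[Theorems~1.2 and~1.7, and Table~1]{bs-nonfibered}}] \label{thm:bs}
Let $K\subset S^3$ be a knot.
\begin{enumerate}
\item If $K$ has genus $1$ and determinant $9$, and $\dim\HFK(K,1)=2$, then up to mirroring $K$ is one of the pretzel knots $K_i$ or the twisted Whitehead double $\operatorname{Wh}^+(T_{2,3},2)$. In each case $\HFK(K)$ is $9$-dimensional, with at least eight generators in a single $\delta$-grading. \label{i:classification}
\item If $\Hr_2(K)\cong\Hr_2(K_n)$ as bigraded vector spaces and $\Delta_K(t)$ has degree $1$, then $K=K_n$. \label{i:detection}
\end{enumerate}
\end{theorem}

It remains to verify the two hypotheses of part \eqref{i:detection}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:pieces} and~\ref{prop:alexander}, the link $L$ is a knot $K$ with $\Delta_K=1+f_m(2-f_1)$, where $m=0$ or $m\geq N\geq 3$. Moreover $C_2(K)$ has exactly four pieces, all of order $1$, with levels $2n-2$, $2n$, $2n+1$, and $2n+3$. The grading $j-h$ takes a single value on the two generators of each piece. Call these values $\delta_1,\dots,\delta_4$ in order of level, and let $\delta_0$ be the value on the remaining generator of $\Hr_2(K)$. Then
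\[ J_K(t)=t^{\delta_0}+t^{2n-2}(1-t)R(t), \qquad R(t)=t^{\delta_1}+t^{\delta_2+2}-t^{\delta_3+3}-t^{\delta_4+5}. \]
For $K_n$ itself all of the $\delta_i$ vanish by \eqref{eq:pretzel}, and $R$ becomes $R_0=(1+t^2)(1-t^3)$. According to \eqref{eq:jones}, the difference
\begin{equation} \label{eq:difference}
J_K-J_{K_n}=(t^{\delta_0}-1)+t^{2n-2}(1-t)(R-R_0)
\end{equation}
is a multiple of $(t-1)^4$. Its derivative at $t=1$ is $\delta_0$, because $R(1)=R_0(1)=0$, and so $\delta_0=0$. Hence $(t-1)^3$ divides $R-R_0$. In particular $R'(1)=R_0'(1)$, which says that
\[ \delta_1+\delta_2=\delta_3+\delta_4. \]

Dowlin \cite{dowlin} constructed a spectral sequence in characteristic zero from the reduced Khovanov homology of a knot to the knot Floer homology of its mirror, which respects the relative gradings given by $j-h$ on the former and by $\delta$ on the latter. Since $\dim\HFK(K)\geq\|\Delta_K\|=9=\dim\Hr_2(K)$, it collapses for $K$. Thus $\dim\HFK(K)=9$, and $d_1,\dots,d_4$ agree with $\delta_1,\dots,\delta_4$ up to a common shift and a common sign.

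We claim that $\delta_1=\delta_2=\delta_3=\delta_4$. If $m\geq 3$ then this is Proposition~\ref{prop:floer}. If $m=0$ then $\Delta_K=5-2f_1$. Both $\KHI(K)$ and $\HFK(K)$ have dimension $\|\Delta_K\|$, so $K$ has genus $1$ and $\dim\HFK(K,1)=2$, and the claim follows from Theorem~\ref{thm:bs}\eqref{i:classification}.

We now have $R-R_0=(t^{\delta_1}-1)R_0$. This is a multiple of $(t-1)^3$, whereas $R_0$ has a simple zero at $t=1$, so $\delta_1=0$. All of the $\delta_i$ therefore vanish, and
\[ \Hr_2(K)\cong\Hr_2(K_n) \]
as bigraded vector spaces. In particular \eqref{eq:difference} is zero. Since $N\neq 2$, equation \eqref{eq:jones} gives $G(t^2,t)=0$, and so $G(1,1)=0$. On the other hand, substituting $\Delta_K=1+f_m(2-f_1)$ into \eqref{eq:alexander} gives
\[ G(1,1)=\lim_{t\to1}\frac{f_m-2}{2-f_N}=-\frac{m^2}{N^2}. \]
Thus $m=0$, so $\Delta_K(t)$ has degree $1$, and $K=K_n$ by Theorem~\ref{thm:bs}\eqref{i:detection}.
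\end{proof}

\end{document}
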